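\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathrm B}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sind}{sind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The index of iterated suspensions of box complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounds of Lov\'asz and Sarkaria on the chromatic number are the first two terms of the non-increasing sequence of bounds $\chi(G)\geq\ind(\susp^k\B(G))-k+2$. We prove that the set of places where this sequence drops can be any finite set. In particular, the $\Z_2$-index can stay constant under any number of consecutive suspensions. We also determine the possible pairs formed by the first term and the limit: the Lov\'asz bound can be tight and arbitrarily large while the limit is $4$. So the $\Z_2$-index is not bounded by any function of the stable index, and Euler classes in generalized cohomology cannot approximate it. The proofs use a twisted Hopf invariant and a form of the Sullivan conjecture.
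\end{abstract}

\section{Introduction}

Matou\v{s}ek and Ziegler \cite{MZ} expressed the classical topological lower bounds for the chromatic number through the $\Z_2$-index of two box complexes. Csorba \cite{C} turned the comparison of these bounds into a question about suspensions. Below, $G^{+k}$ is the graph $G$ with $k$ new vertices, each adjacent to all other vertices.

\begin{thm}[The Lov\'asz and Sarkaria bounds \cite{MZ}]\label{bounds}
Every graph $G$ satisfies
\[\chi(G)\geq\ind(\B(G))+2\geq\ind(\B_0(G))+1.\]
\end{thm}

\begin{thm}[Csorba \cite{C}]\label{csorba}
Both $\B_0(G)$ and $\B(G^{+1})$ are $\Z_2$-homotopy equivalent to $\susp\B(G)$. Every finite free simplicial $\Z_2$-complex is $\Z_2$-homotopy equivalent to the box complex $\B(G)$ of some graph.
\end{thm}

Since $\chi(G^{+k})=\chi(G)+k$, each $k\geq0$ gives a bound
\begin{equation}\label{hier}
\chi(G)\geq\ind(\susp^k\B(G))-k+2 .
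\end{equation}
It is Lov\'asz's bound for $k=0$ and Sarkaria's for $k=1$. For a finite free $\Z_2$-complex $X$ put
\[
\delta_k(X)=\ind(\susp^{k+1}X)-\ind(\susp^kX),\qquad
\sind(X)=\lim_{k\to\infty}\bigl(\ind(\susp^kX)-k\bigr).
\]
The \emph{increments} $\delta_k(X)$ are $0$ or $1$, and only finitely many of them are $0$. The number $\sind(X)$ is the \emph{stable index}. To understand the bounds \eqref{hier} one has to know which sequences of increments occur, and how far the stable index can be from the index. We answer both questions.

A single suspension is well understood. Conner and Floyd \cite{CF1,CF2}, who call the index the co-index, related the equality $\ind(\susp X)=\ind(X)=n$ to the Hopf invariant one problem, and Ucci \cite{U} constructed maps which exclude it for $n=2,4,8$. Csorba \cite{C} gave an explicit example with $n=3$, separating the two bounds of Theorem~\ref{bounds}. The 2004 preprint of \cite{C} also uses a complex with $\ind(\susp^kX)=\ind(X)$ for arbitrary $k$, but constructs it only for $k=1$. Related results are the non-additivity of the cohomological $\Z_p$-index under joins \cite{GG} and the unbounded growth of the coindex under one suspension \cite{D}. See \cite{DM} for a survey.

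The plan of the paper is the following. Section~\ref{prelim} collects notation and two cohomological tools.

In Section~\ref{construction} we define complexes $X(a,p,q)$ and map their suspensions to spheres by explicit formulas. In Section~\ref{hopf} we show that these maps are optimal. The obstruction is a Hopf invariant twisted over $\RP^p\times\RP^q$.

In Section~\ref{patterns} we prove that \emph{every} $0$--$1$ sequence with finitely many zeros is the sequence of increments of a finite free $\Z_2$-complex (Theorem~\ref{main}). The index of the complex can be prescribed too, as long as it is not close to a power of $2$.

In Section~\ref{stable} we prove that the possible values $(s,n)$ of $(\sind(X),\ind(X))$ are exactly $(0,0)$, $(1,1)$ and all pairs with $2\leq s\leq n$ (Theorem~\ref{pairs}). It was known that ordinary cohomology can underestimate the index by any amount, as it does for real projective spaces \cite{St}. There the missing obstruction is supplied by $K$-theory. In our examples the Euler class vanishes in every multiplicative cohomology theory.

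Section~\ref{graphs} translates these results to graphs. Among other things, the sets of $k$ for which the Lov\'asz bound of $G^{+k}$ beats its Sarkaria bound are exactly the finite sets.

\section{Preliminaries}\label{prelim}

Background can be found in \cite{M} and \cite{H}. Cohomology has coefficients in $\Z_2$ unless we say otherwise. We count $1$ as a power of $2$.

\medskip\noindent\textbf{Box complex:}
Graphs are finite and simple and have at least one edge. The simplices of $\B_0(G)$ are the pairs $(A,B)$ of disjoint vertex sets in which every vertex of $A$ is adjacent to every vertex of $B$. In $\B(G)$ we also require that each of $A$ and $B$ has a common neighbor. The involution exchanges $A$ and $B$. The graph $G_{\mathrm{sd}(\K)}$ which realizes a complex $(\K,\nu)$ in Theorem~\ref{csorba} has the nonempty simplices of $\K$ as vertices, with $A$ and $B$ adjacent when $\nu(A)\subseteq B$ or $\nu(A)\supseteq B$.

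\medskip\noindent\textbf{$\Z_2$-index:}
A \emph{$\Z_2$-complex} is a nonempty finite free $\Z_2$-CW complex. Up to $\Z_2$-homotopy equivalence we may take it to be simplicial. The involution is denoted by $\nu$. The \emph{index} $\ind(X)$ is the least $n$ with a $\Z_2$-map $X\to S^n$, and $\coind(X)$ is the largest $n$ with a $\Z_2$-map $S^n\to X$.

\medskip\noindent\textbf{Suspension:}
We view $\susp^kX=X*S^{k-1}$ as the quotient of $X\times D^k$ in which $X\times\{v\}$ is collapsed to a point whenever $|v|=1$. The involution is $(\xi,v)\mapsto(\nu\xi,-v)$. We identify $\susp^kS^a$ with $S^{a+k}$ by $(x,v)\mapsto(\sqrt{1-|v|^2}\,x,v)$.

If $X$ contains $S^a$, we call a $\Z_2$-map $\susp^kX\to S^m$ \emph{standard} if its restriction to $S^{a+k}$ is a linear isometric embedding. Suspensions of a standard map are standard, and so are its restrictions to $\susp^jX$ for $j\leq k$.

\medskip\noindent\textbf{Mod 2 spheres:}
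A \emph{mod $2$ sphere of dimension $m$} is a $\Z_2$-CW complex $Y$, not necessarily finite or free, with a $\Z_2$-map $S^m\to Y$ that induces an isomorphism in cohomology. Let $\ind_2(X)$ be the least $m$ for which $X$ has a $\Z_2$-map to such a space. Clearly $\ind_2(X)\leq\ind(X)$. The suspension of a mod $2$ sphere is again one. Hence $\ind_2(\susp X)\leq\ind_2(X)+1$, and $X$ maps to a mod $2$ sphere of every dimension $m\geq\ind_2(X)$.

Write $H^*_{\Z_2}(\mathrm{pt})=\Z_2[e]$ for Borel cohomology, and let $CY$ be the cone over $Y$. The module $H^*_{\Z_2}(CY,Y)$ is free on a Thom class $U_Y$ of degree $m+1$.

\begin{lemma}\label{thom}
Let $Y$ be a mod $2$ sphere of dimension $m$ and $\psi\colon S^l\to Y$ a $\Z_2$-map. Then $l\leq m$ and $(C\psi)^*U_Y=e^{m-l}U_{S^l}$. In particular $\ind_2(S^l)=l$.
\end{lemma}
\begin{proof}
The restriction of $U_{S^l}$ to the cone point is the Euler class $e^{l+1}$. The class $U_Y$ pulls back to $U_{S^m}$, so its restriction to the cone point is $e^{m+1}$. If $(C\psi)^*U_Y=c\,U_{S^l}$ with $c\in\Z_2[e]$, then $e^{m+1}=c\,e^{l+1}$.
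\end{proof}

\noindent\textbf{The norm:}
Let $\sigma$ be a free involution of a space $A$, let $\pi\colon A\to A/\sigma$ be the double cover, and let $t\in H^1(A/\sigma)$ be its class. Let $A_0\subseteq A$ be such that $A_0$ and $\sigma A_0$ form an excisive couple. For $\zeta\in H^n(A,A_0)$, pull back Steenrod's external square of $\zeta$ along the map $A\to A\times A$, $\xi\mapsto(\xi,\sigma\xi)$. This gives the \emph{norm}
\[\Nm(\zeta)\in H^{2n}\bigl(A/\sigma,(A_0\cup\sigma A_0)/\sigma\bigr).\]
The norm is natural for maps of pairs commuting with $\sigma$, it is multiplicative, and $\pi^*\Nm(\zeta)=\zeta\cup\sigma^*\zeta$. If $\sigma A_0=A_0$ and $\eta\in H^n(A/\sigma,A_0/\sigma)$, then
\begin{equation}\label{norm}
\Nm(\pi^*\eta)=\sum_{j=0}^n t^{n-j}\Sq^j\eta .
\end{equation}
These are the usual properties of the external square, and \eqref{norm} is the definition of the Steenrod squares by restriction to the diagonal. See \cite[Chapter VII]{SE} or \cite[Section 4.L]{H}.

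\section{The complexes $X(a,p,q)$}\label{construction}

We adjoin to $S^a$ a formal product of any two points $x,y$. The product depends on a unit $b\in S^p$, and it is commutative up to a parameter $u\in S^q$. This is a twisted form of the two-particle stage of the configuration space model of an iterated loop space \cite{May}.

\begin{constr}\label{con}
Let $0\leq p\leq q$ and $p<a$. Regard $S^p$ as a subsphere of $S^a$, and put $T=S^p\times S^q$. On $T\times S^a\times S^a$ consider the commuting involutions
\[
\nu(b,u,x,y)=(-b,-u,-x,-y),\qquad \sigma(b,u,x,y)=(b,-u,y,x).
\]
Let $Q$ be the quotient by $\sigma$, and let $Q_0\subset Q$ be the part where $x=b$ or $y=b$. The space $X(a,p,q)$ is obtained by attaching $Q$ to $S^a$ along the $\Z_2$-map
\[Q_0\to S^a,\qquad[b,u,x,y]\mapsto x+y-b.\]
\end{constr}

Thus $[b,u,x,b]=x$ and $[b,u,b,y]=y$. The pair $(Q,Q_0)/\nu$ is a fibre bundle over $\RP^p\times\RP^q$ with fibre $(S^a\times S^a,S^a\vee S^a)$. So $X(a,p,q)$ arises from $S^a$ by attaching finitely many free cells, of dimensions between $2a$ and $2a+p+q$. The complex $X(2,0,0)$ is the example of \cite{C}.

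\begin{lemma}\label{upper1}
There is a standard map $X(a,p,q)\to S^{a+p+1}$.
\end{lemma}
\begin{proof}
Put $\alpha=1-\langle x,b\rangle$ and $\beta=1-\langle y,b\rangle$. The formula
\[[b,u,x,y]\mapsto(x+y-b,\ \alpha\beta\,b)\in\R^{a+1}\times\R^{p+1}\]
defines a $\Z_2$-map on $Q$. Its second component is nonzero outside $Q_0$, and on $Q_0$ it is the attaching map. Normalize it.
\end{proof}

\begin{lemma}\label{upper2}
There is a standard map $\susp^{q+1}X(a,p,q)\to S^{a+q+1}$.
\end{lemma}
\begin{proof}
Let $A=(Q_0\times D^{q+1})\cup(Q\times S^q)$. For $v\in D^{q+1}$ put $\rho=\sqrt{1-|v|^2}$. It suffices to extend
\[\Phi_0=\bigl(\rho\,(x+y-b),\ v\bigr)\colon A\to\R^{a+1}\times\R^{q+1}\]
to a nowhere zero $\Z_2$-map on $Q\times D^{q+1}$. Indeed, such an extension descends to the suspension, and after normalization it is the identity on $S^{a+q+1}$.

Let $\alpha,\beta\in[0,2]$ be as in the previous proof, and put
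\[
\lambda=7\langle v,u\rangle,\qquad \varphi(\lambda)=\min(1,\max(0,\lambda)),
\]
\[
\kappa=\beta\,(1+2\varphi(-\lambda))-\alpha\,(1+2\varphi(\lambda)).
\]
Define $\Phi=(F_1,F_2)$ by
\[
F_1=b+\varphi(\lambda)(x-b)+\varphi(-\lambda)(y-b),\qquad F_2=7v+\kappa u .
\]
The involution $\sigma$ changes the signs of $\lambda$, $\kappa$ and $u$. So $\Phi$ is well defined on $Q\times D^{q+1}$, and it is a $\Z_2$-map. Note that $|\kappa|\leq6$ and $\langle F_2,u\rangle=\lambda+\kappa$.

The map $\Phi$ has no zero. If $F_1=0$, then after applying $\sigma$ if necessary we have $x=-b$ and $\lambda=1/2$. In that case $\lambda+\kappa=1/2+\beta-4<0$.

We now deform $\Phi|_A$ to $\Phi_0$ by two linear homotopies. The first moves $F_1$ to $\rho(x+y-b)$, and the second moves $F_2$ to $v$. We check that no zero appears.
\begin{enumerate}
\item If $|v|=1$, the second component has positive inner product with $v$ at all times.
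\item If $|v|<1$, we may assume that $y=b$. At time $\tau$ of the first homotopy the first component is
\[(1-\tau)(1-\varphi(\lambda))\,b+\bigl((1-\tau)\varphi(\lambda)+\tau\rho\bigr)\,x.\]
It can vanish only if $x=-b$ and $\lambda\leq1/2$. Then $\alpha=2$ and $\beta=0$, so $\lambda+\kappa\leq1/2-2<0$ and $F_2\neq0$. During the second homotopy the first component is $\rho x\neq0$.
\end{enumerate}
Since $\Phi|_A$ has a nowhere zero equivariant extension, so does $\Phi_0$, by the equivariant homotopy extension property.
\end{proof}

\section{A twisted Hopf invariant}\label{hopf}

Each of the two lemmas above gives $\ind(\susp^{q-p}X(a,p,q))\leq a+q+1$. In this section we prove the matching lower bound.

\begin{thm}\label{lower}
If the interval $[a-p+1,\,a+q+1]$ contains no power of $2$, then
\[\ind_2\bigl(\susp^{q-p}X(a,p,q)\bigr)\geq a+q+1.\]
\end{thm}

For $p=q=0$ this is Adem's theorem \cite{A} that $S^a$ has no multiplication with a unit unless $a+1$ is a power of $2$. We carry out his argument in a family over $\RP^p\times\RP^q$. The symmetry $\sigma$ exchanges the two halves of the Hopf construction, so the cup square has to be replaced by the norm.

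\begin{proof}[Proof of Theorem \ref{lower}]
Put $i=q-p$ and $m=a+q$. Suppose that
\[\Psi\colon\susp^iX(a,p,q)\to Y\]
is a $\Z_2$-map to a mod $2$ sphere of dimension $m$.

The group $\Gamma=\langle\nu,\sigma\rangle$ acts freely on $T$, with quotient $N=\RP^p\times\RP^q$. We have $H^*(N)=\Z_2[e,f]/(e^{p+1},f^{q+1})$, where $e$ and $f$ correspond to the characters by which $\Gamma$ acts on $b$ and on $u$. The class of the double cover $T/\nu\to N$ is $t=e+f$.

\medskip\noindent\emph{Step 1: the Hopf construction.}
Let $D=D^{a+1}\times D^{a+1}\times D^i$, with coordinates $(x,y,v)$. On $T\times D$, let $\nu$ negate all coordinates and let $\sigma(b,u,x,y,v)=(b,-u,y,x,v)$. The boundary of $D$ is the union of
\[
\partial_+D=\{|x|=1\text{ or }|v|=1\}\quad\text{and}\quad\partial_-D=\{|y|=1\text{ or }|v|=1\}.
\]
On $T\times(\partial_+D\cap\partial_-D)$ define
\[h(b,u,x,y,v)=\Psi([b,u,x,y],v)\in Y.\]
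This makes sense because either $|x|=|y|=1$, or $|v|=1$ and the first argument of $\Psi$ is irrelevant. The map $h$ commutes with $\nu$ and is invariant under $\sigma$.

Let $\Sigma Y=C_+Y\cup C_-Y$ be the union of two cones over $Y$. Let $\nu$ act on each cone through its action on $Y$, and let $\sigma$ exchange the cones and fix $Y$. As $C_+Y$ is contractible and $\nu$ is free on $T$, we can extend $h$ to a $\nu$-equivariant map $T\times\partial_+D\to C_+Y$. Extending by $\sigma$-equivariance, we get a $\Gamma$-map $h\colon T\times\partial D\to\Sigma Y$.

Let $Z$ be the space obtained by attaching $T\times D$ to $T\times\Sigma Y$ along $(\mathrm{pr}_T,h)$. Put
\[C=Z/\Gamma,\qquad S=(T\times\Sigma Y)/\Gamma.\]
Both spaces project to $N$. The section $(b,u)\mapsto(b,u,\Psi(b,0))$ gives inclusions $N\subset S\subset C$.

\medskip\noindent\emph{Step 2: the cohomology of $C$.}
By the Thom isomorphism, $H^*(S,N)$ is a free $H^*(N)$-module on a class $U$ of degree $m+1$. Likewise $H^*(C,S)$ is free on the Thom class $V$ of the disc bundle $(T\times D)/\Gamma$. The degree of $V$ is
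\[2a+2+i=(m+1)+(a-p+1)>m+2.\]
So $U$ extends uniquely to $H^{m+1}(C,N)$. The coboundary of the triple $(C,S,N)$ is $H^*(N)$-linear and kills $U$, hence it is zero. Therefore
\begin{equation}\label{split}
H^*(C,N)=H^*(N)\,U\oplus H^*(N)\,V
\end{equation}
is free on $U$ and $V$.

\medskip\noindent\emph{Step 3: $\Sq^jU\in H^*(N)\,U$ for all $j$.}
Otherwise take the least $j$ for which this fails. Comparing degrees in \eqref{split} gives $j\geq a-p+1$. Also $j\leq m+1=a+q+1$, because higher squares vanish on $U$. By hypothesis $j$ is not a power of $2$. So the Adem relations express $\Sq^j$ as a sum of composites $\Sq^{j'}\Sq^{j''}$ with $0<j',j''<j$. By minimality $\Sq^{j''}U=wU$ for some $w\in H^*(N)$. By the Cartan formula and minimality again, $\Sq^{j'}(wU)\in H^*(N)\,U$. This contradicts the choice of $j$.

\medskip
In the remaining two steps we prove that
\begin{equation}\label{key}
\sum_{j=0}^{m+1}t^{m+1-j}\Sq^jU=e^pf^q\,V\qquad\text{in }H^{2m+2}(C,N).
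\end{equation}
Since $e^pf^q\neq0$, this contradicts Step 3 and \eqref{split}.

\medskip\noindent\emph{Step 4: using the unit.}
Let $\pi\colon C'=Z/\nu\to C$ be the double cover, let $N'=\pi^{-1}(N)$, and put $S_\pm=(T\times C_\pm Y)/\nu$. The inclusion $N'\subset S_+$ is a homotopy equivalence. So $\pi^*U$ is the image of a unique class $U_+\in H^{m+1}(C',S_+)$. By naturality and \eqref{norm}, the left side of \eqref{key} is the image of $\Nm(U_+)\in H^{2m+2}(C,S)$.

Consider the characteristic map
\[c\colon\bigl((T\times D)/\nu,\ (T\times\partial_+D)/\nu\bigr)\to(C',S_+).\]
The cohomology of its source is free over $H^*(T/\nu)$ on $\Theta_x\Theta_v$, where $\Theta_x$ and $\Theta_v$ are the Thom classes in the $x$ and $v$ directions (with $\Theta_v=1$ if $i=0$). We claim that
\begin{equation}\label{unit}
c^*U_+=e^p\,\Theta_x\Theta_v .
\end{equation}
It is enough to check this on the slice $y=b$, whose inclusion is a homotopy equivalence of pairs. The slice is $(T\times D^{a+1}\times D^i)/\nu$, and $c$ maps it into $S_-$, because $|b|=1$. Since $[b,u,x,b]=x$, on the boundary of the slice $c$ is induced by $\mathrm{id}_T\times\psi$, where
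\[\psi\colon S^{a+i}\cong\partial(D^{a+1}\times D^i)\to Y,\qquad\psi(x,v)=\Psi(x,v).\]
As $C_-Y$ is contractible, on the slice $c$ is homotopic, relative to the boundary, to the map induced by $\mathrm{id}_T\times C\psi$. The restriction of $U_+$ to $(S_-,S_+\cap S_-)$ is the generator on each fibre, so it is the Thom class $U_Y$. Now \eqref{unit} follows from Lemma~\ref{thom}, because $m-(a+i)=p$.

\medskip\noindent\emph{Step 5: computing the norm.}
We take the norm of each factor in \eqref{unit}.
\begin{itemize}
\item By \eqref{norm}, $\Nm(e)=te+e^2=ef$.
\item The class $\Nm(\Theta_x)$ lifts to $\Theta_x\Theta_y$. So it is the generator on each fibre, that is, it is the Thom class $\Theta_{xy}$ of the $(x,y)$ directions over $N$.
\item The involution $\sigma$ fixes $v$. So $\Theta_v$ is the lift of the Thom class $\overline\Theta_v$ of $i$ copies of the line bundle over $N$ with class $e$. Hence
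\[\Nm(\Theta_v)=\sum_jt^{i-j}\binom ij e^j\,\overline\Theta_v=f^i\,\overline\Theta_v .\]
\end{itemize}
Multiplying, we obtain
\[c^*\Nm(U_+)=(ef)^pf^i\,\Theta_{xy}\overline\Theta_v=c^*(e^pf^q\,V).\]
Here $c^*$ is the excision isomorphism from $H^*(C,S)$ to the cohomology of the disc bundle relative to its boundary. So $\Nm(U_+)=e^pf^qV$, which proves \eqref{key}.
\end{proof}

\section{Iterated suspensions and the index}\label{patterns}

We can now prove our first main result.

\begin{thm}\label{main}
Let $\delta_0,\delta_1,\ldots\in\{0,1\}$ satisfy $\delta_k=1$ for $k\geq M$, and let $z$ be the number of zeros. Let $n$ be a positive integer such that the interval
\[[\,n-2z+2,\ n-z+M\,]\]
contains no power of $2$. Then there is a connected $\Z_2$-complex $\K\supseteq S^{n-z}$ such that
\[
\ind(\susp^k\K)=\ind_2(\susp^k\K)=n+\delta_0+\dots+\delta_{k-1}\qquad\text{for all }k\geq0.
\]
\end{thm}

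For a fixed sequence, the hypothesis excludes at most $M+z$ values of $n$ near each power of $2$. In particular, every $0$--$1$ sequence with finitely many zeros is a sequence of increments.

\begin{proof}[Proof of Theorem \ref{main}]
If $z=0$, take $\K=S^n$. Otherwise put $a=n-z$, so that the interval is $[a-z+2,a+M]$. It contains $n$ but not $1$, hence $a\geq z$. Let $g(k)$ be the number of $j\geq k$ with $\delta_j=0$. Then
\[n+\delta_0+\dots+\delta_{k-1}=a+k+g(k).\]
For each $j$ with $\delta_j=0$ let
\[X_j=X\bigl(a,\ g(j)-1,\ j+g(j)-1\bigr).\]
Let $\K$ be the union of these complexes, glued along $S^a$.

\medskip\noindent\emph{Upper bound.}
Fix $k$. We claim that each $\susp^kX_j$ has a standard map to $S^{a+k+g(k)}$.
\begin{enumerate}
\item If $k\leq j$, suspend the map of Lemma~\ref{upper1} $k$ times. The target has dimension $a+k+g(j)\leq a+k+g(k)$.
\item If $j<k\leq j+g(j)$, restrict the map of Lemma~\ref{upper2}. The target has dimension $a+j+g(j)\leq a+k+g(k)$.
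\item If $k>j+g(j)$, suspend the map of Lemma~\ref{upper2}. The target has dimension $a+k$.
\end{enumerate}
After composition with inclusions and orthogonal transformations, these maps agree on $S^{a+k}$. So they combine to a $\Z_2$-map $\susp^k\K\to S^{a+k+g(k)}$.

\medskip\noindent\emph{Lower bound.}
If $g(k)=0$, apply Lemma~\ref{thom} to $S^{a+k}\subseteq\susp^k\K$. Otherwise let $j\geq k$ be least with $\delta_j=0$, so that $g(j)=g(k)$. The interval of Theorem~\ref{lower} for $X_j$ is
\[[\,a-g(j)+2,\ a+j+g(j)\,]\subseteq[\,a-z+2,\ a+M\,].\]
Hence $\ind_2(\susp^j\K)\geq\ind_2(\susp^jX_j)\geq a+j+g(j)$. Each suspension raises $\ind_2$ by at most one, so $\ind_2(\susp^k\K)\geq a+k+g(k)$.
\end{proof}

\begin{rem}\label{flat}
Let $k\geq1$, and suppose that $[n-2k+2,n]$ contains no power of $2$. Then $X=X(n-k,k-1,k-1)$ satisfies
\[\ind(X)=\ind(\susp X)=\dots=\ind(\susp^kX)=n.\]
For $n=2^r-1$ with $r\geq2$ we can take $k=(n+1)/4$. If $\ind(X')<k$, then $X*X'$ maps to $\susp^kX$, so $\ind(X*X')=\ind(X)$. Thus the index of a join can equal the larger of the two indices while both are arbitrarily large.
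\end{rem}

\begin{rem}
Following \cite{CF1,CF2}, let $P(S^n)\simeq\Omega S^n$ be the space of paths between two fixed antipodal points. A $\Z_2$-map $\susp X\to S^n$ gives a $\Z_2$-map $X\to P(S^n)$. The inclusion $S^{n-1}\to P(S^n)$ is $(2n-3)$-connected by Freudenthal's theorem. So the dimension $2n-2$ of the complex in Remark~\ref{flat} is the least possible.

For $n=2,4,8$ there is a $\Z_2$-map $P(S^n)\to S^{n-1}$ \cite{U}, so no zero increment occurs at these values of the index. Some restriction on $n$ is therefore necessary in Theorem~\ref{main}. We do not determine exactly which $n$ must be excluded.
\end{rem}

\section{The stable index can be arbitrarily far from the index}\label{stable}

The complexes of Theorem~\ref{main} satisfy $\ind(\K)\leq2\sind(\K)$. Our second main result shows that in general there is no such bound.

\begin{thm}\label{pairs}
There is a $\Z_2$-complex $X$ with $\sind(X)=s$ and $\ind(X)=n$ if and only if $s=n\in\{0,1\}$ or $2\leq s\leq n$. Moreover, for every $s\geq2$, every finite $0$--$1$ word is the beginning of the sequence of increments of a $\Z_2$-complex with stable index $s$.
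\end{thm}

We need two facts from homotopy theory. The first is a consequence of Miller's proof of the Sullivan conjecture \cite{Mi}.

\begin{thm}[McGibbon \cite{McG}]\label{mcg}
Let $W$ be a connected infinite loop space with torsion fundamental group. Then the space of based maps from $W$ to the profinite completion of a finite nilpotent complex is weakly contractible.
\end{thm}

For $m\geq2$ the profinite completion of $S^m$ is the product of its $p$-completions. So the conclusion holds for the $2$-completion of $S^m$ as well.

\begin{thm}[Bousfield and Kan \cite{BK}]\label{bk}
For $m\geq2$ the $2$-completion $Y$ of the singular complex of $S^m$ is the limit of a tower of Kan fibrations $Y_1\leftarrow Y_2\leftarrow\cdots$ of Kan complexes with finite homotopy groups. The map $S^m\to Y$ induces an isomorphism in mod $2$ cohomology. The construction is functorial.
\end{thm}

By functoriality the antipodal map acts on the tower, and $Y$ is a mod $2$ sphere of dimension $m$.

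\begin{lemma}\label{collapse}
Let $\K$ be a connected $\Z_2$-complex, let $2\leq s\leq\coind(\K)$, and let $L\geq0$. There is a connected $\Z_2$-complex $X$ with $\sind(X)=s$ and
\[\ind_2(\susp^k\K)\leq\ind(\susp^kX)\leq\ind(\susp^k\K)\qquad\text{for }0\leq k\leq L.\]
\end{lemma}

\begin{proof}
\emph{Step 1: a universal space.}
Let $W_k$ be the space of maps
\[\gamma\colon D^k\to S^{s+k}\subset\R^{s+1}\times\R^k\]
with $\gamma(v)=(0,v)$ for $|v|=1$. Give it the involution $(\nu\gamma)(v)=-\gamma(-v)$. Then $W_0=S^s$, and a $\Z_2$-map $X\to W_k$ yields a $\Z_2$-map $\susp^kX\to S^{s+k}$. Suspending $\gamma$ defines a $\Z_2$-map $W_k\to W_{k+1}$. Let $W$ be the mapping telescope.

Fix $x_0\in S^s$. Gluing $\gamma$ along the boundary to the map $v\mapsto(\sqrt{1-|v|^2}\,x_0,v)$ gives a homotopy equivalence $W_k\simeq\Omega^kS^{s+k}$. Under it, $W_k\to W_{k+1}$ is the usual suspension map. So, forgetting the involution, $W\simeq\Omega^\infty\Sigma^\infty S^s$. This is an infinite loop space, and it is simply connected because $s\geq2$.

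\medskip\noindent\emph{Step 2: finite approximations.}
The diagonal involution on $\K\times W$ is free, and the quotient has countable homotopy groups. Take a countable simplicial approximation of the quotient and pass to the double cover. We obtain a countable free simplicial $\Z_2$-complex $E$ and a $\Z_2$-map $E\to\K\times W$ which is a weak homotopy equivalence. Write $E$ as an increasing union of finite connected invariant subcomplexes $E_j$. We show that $X=E_j$ works for large $j$.

Since $E_j$ maps to $\K$, we have $\ind(\susp^kE_j)\leq\ind(\susp^k\K)$. By compactness $E_j$ maps to some $W_k$, so $\sind(E_j)\leq s$. There is a $\Z_2$-map $S^s\to\K\times W$. Up to $\Z_2$-homotopy it lifts to $E$, hence to $E_j$ for large $j$. For these $j$ we get $\sind(E_j)=s$.

It remains to prove the lower bound for one fixed $k\leq L$ and all large $j$. Put $m=\ind_2(\susp^k\K)-1$. As the $E_j$ increase, it is enough to derive a contradiction from the assumption that every $\susp^kE_j$ has a $\Z_2$-map to $S^m$. This assumption forces $m\geq s+k\geq2$. Let $Y$ and $Y_j$ be as in Theorem~\ref{bk}.

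\medskip\noindent\emph{Step 3: there is a $\Z_2$-map $\susp^kE\to Y$.}
We work with simplicial sets. The set of $\Z_2$-homotopy classes of $\Z_2$-maps $\susp^kE_j\to Y_j$ is nonempty by assumption. It is finite by obstruction theory, since the source is finite and free and the target has finite homotopy groups. These sets form an inverse system, so we can choose a compatible sequence of classes.

We choose representatives $g_j$ inductively. Given $g_j$, take any representative of the next class. Restricted to $\susp^kE_j$ and projected to $Y_j$, it is $\Z_2$-homotopic to $g_j$. Lift this homotopy to $Y_{j+1}$ and extend it over $\susp^kE_{j+1}$. Both can be done equivariantly, as the source is free. At the end of the homotopy we have a representative $g_{j+1}$ strictly compatible with $g_j$. Together the $g_j$ define a $\Z_2$-map $\susp^kE\to\lim Y_j=Y$.

\medskip\noindent\emph{Step 4: there is a $\Z_2$-map $\susp^k\K\to Y$.}
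By Theorem~\ref{mcg} the inclusion of the constant maps $Y\to\Map(W,Y)$ is a weak equivalence. By the exponential law, so is $\Map(\K,Y)\to\Map(E,Y)$. For any $X$, the space $\susp^kX$ is the homotopy pushout of $X\leftarrow X\times S^{k-1}\to S^{k-1}$. Hence
\[\Map(\susp^k\K,Y)\to\Map(\susp^kE,Y)\]
is a weak equivalence too. It commutes with the conjugation action of $\Z_2$, so it induces a weak equivalence on homotopy fixed points. When the source is a free complex, the homotopy fixed point space is equivalent to the space of $\Z_2$-maps. So Step 3 gives a $\Z_2$-map $\susp^k\K\to Y$. This means that $\ind_2(\susp^k\K)\leq m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
The pairs with $s=n$ are realized by spheres. For $2\leq s\leq n$ apply Lemma~\ref{collapse} with $\K=S^n$ and $L=0$. For a word of length $L$, apply it to a complex $\K$ from Theorem~\ref{main} with $n-z\geq s$.

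Conversely, $s\leq n$ always holds. Suppose that $\sind(X)=s$, and take a $\Z_2$-map $\susp^kX\to S^{s+k}$ with $k\geq1$. The target is $(k-1)$-connected, so we may assume that the map is $v\mapsto(0,v)$ on $S^{k-1}$. Let $\ell$ be the line bundle over $X/\Z_2$ associated with the double cover. Our map is a nowhere zero section of $(s+1)\ell\oplus k\ell$ over the disc bundle of $k\ell$, equal to $(0,v)$ on the sphere bundle. The relative Euler class of these boundary values is the Euler class of $(s+1)\ell$ times the Thom class of $k\ell$, with twisted integer coefficients. It vanishes, so the Euler class of $(s+1)\ell$ vanishes by the Thom isomorphism. For $s\leq1$ this class is the only obstruction to a nowhere zero section of $(s+1)\ell$. Hence $\ind(X)\leq s$ in that case.
\end{proof}

\begin{rem}\label{euler}
The section in the last paragraph is a null-homotopy of the stable cohomotopy Euler class of $(s+1)\ell$. So the Euler class of $r\ell$ vanishes for all $r>s$ in every multiplicative cohomology theory in which it is defined. No argument based on the non-vanishing of such a class, whether in ordinary cohomology, $K$-theory or cobordism, can prove more than $\ind(X)\geq\sind(X)$.
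\end{rem}

\section{The topological lower bounds}\label{graphs}

Finally we return to graphs. The \emph{generalized Mycielskian} $M_r(G)$ has vertex set $(V(G)\times\{0,\dots,r-1\})\cup\{*\}$. For adjacent $v,w\in V(G)$ we join $(v,0)$ to $(w,0)$ and $(v,l)$ to $(w,l+1)$. We also join $*$ to every $(v,r-1)$. By a theorem of Stiebitz (see \cite[Section 5.9]{M}), this operation raises the chromatic number whenever the connectivity version of Lov\'asz's bound is tight. Part (ii) below shows that tightness of the index version gives no increase, even after any fixed number of iterations.

\begin{thm}\label{graphthm}
In each of the following statements the graph $G$ can be chosen so that the Lov\'asz bound is tight, that is, $\chi(G)=\ind(\B(G))+2$.
\begin{enumerate}
\item[(i)] For every finite set $J$ of nonnegative integers there is a graph $G$ such that the Lov\'asz bound of $G^{+k}$ exceeds its Sarkaria bound if and only if $k\in J$.
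\item[(ii)] For every $k$ there are a graph $G$ and an integer $r$ such that
\[\ind(\B(G^{+k}))=\ind(\B(G))\qquad\text{and}\qquad\chi(M_r^k(G))=\chi(G).\]
\item[(iii)] For every $c\geq4$ there is a graph $G$ with $\chi(G)=c$ for which the bound \eqref{hier} equals $4$ for all large $k$.
\end{enumerate}
\end{thm}

Infinite sets cannot occur in (i), since only finitely many increments are zero.

For the proof we use the well-known colouring of Borsuk graphs (compare \cite{DS}). Let $X$ be a $\Z_2$-complex with an invariant metric. An \emph{$\varepsilon$-representation} of a graph $G$ in $X$ is a map $\theta\colon V(G)\to X$ such that $\theta(w)$ is within distance $\varepsilon$ of $\nu\theta(v)$ for every edge $vw$. The sphere $S^n$ is covered by $n+2$ closed sets without antipodal pairs. Pull this cover back to $X$, with $n=\ind(X)$. We see that if $\varepsilon$ is small enough in terms of $X$, every graph with an $\varepsilon$-representation in $X$ has chromatic number at most $\ind(X)+2$.

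\begin{proof}[Proof of Theorem \ref{graphthm}]
Let $\K$ be a connected $\Z_2$-complex with a sufficiently fine triangulation, and put $G=G_{\mathrm{sd}(\K)}$. Sending each simplex to its barycenter is an $\varepsilon$-representation of $G$ in $\K$, where $\varepsilon$ is the mesh. Together with Theorems~\ref{bounds} and \ref{csorba} this gives
\[\chi(G)=\ind(\K)+2=\ind(\B(G))+2.\]
By Theorem~\ref{csorba}, the Lov\'asz bound of $G^{+k}$ is $\ind(\susp^k\K)+2$, and its Sarkaria bound is $\ind(\susp^{k+1}\K)+1$. The difference is $1-\delta_k(\K)$. So (i) follows from Theorem~\ref{main}. Part (iii) follows from Lemma~\ref{collapse}, applied to $S^{c-2}$ with $s=2$.

For (ii), take the complex of Remark~\ref{flat} as $\K$. The first equality is then clear. If $\theta$ is an $\varepsilon$-representation of a graph $H$ in $X$, then
\[(v,l)\mapsto\bigl(\theta(v),\,(-1)^l\,l/r\bigr),\qquad *\mapsto\text{the pole at height }(-1)^r\]
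is an $\varepsilon'$-representation of $M_r(H)$ in $\susp X$, where $\varepsilon'\to0$ as $\varepsilon\to0$ and $r\to\infty$. Apply this $k$ times. For a fine enough triangulation and large enough $r$ we get
\[\chi(G)\leq\chi(M_r^k(G))\leq\ind(\susp^k\K)+2=\ind(\K)+2=\chi(G).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. Adem, The iteration of the Steenrod squares in algebraic topology, \emph{Proc. Nat. Acad. Sci. USA} 38 (1952), 720--726.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CF1} P. E. Conner and E. E. Floyd, Fixed point free involutions and equivariant maps, \emph{Bull. Amer. Math. Soc.} 66 (1960), 416--441.

\bibitem{CF2} P. E. Conner and E. E. Floyd, Fixed point free involutions and equivariant maps II, \emph{Trans. Amer. Math. Soc.} 105 (1962), 222--228.

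\bibitem{C} P. Csorba, Homotopy types of box complexes, \emph{Combinatorica} 27 (2007), 669--682; arXiv:math/0406118.

\bibitem{D} H. R. Daneshpajouh, On the gap between the co-indices of a free $\Z_2$-space and its suspension, arXiv:2607.06061.

\bibitem{DM} H. R. Daneshpajouh and F. Meunier, Box complexes: at the crossroad of graph theory and topology, arXiv:2307.00299.

\bibitem{DS} A. Dochtermann and C. Schultz, Topology of Hom complexes and test graphs for bounding chromatic number, \emph{Israel J. Math.} 187 (2012), 371--417.

\bibitem{GG} R. Gomes and G. Granja, The cohomological index of free $\Z/p$-actions is not additive with respect to join, arXiv:2012.06378.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{M} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MZ} J. Matou\v{s}ek and G. M. Ziegler, Topological lower bounds for the chromatic number: a hierarchy, \emph{Jahresber. Deutsch. Math.-Verein.} 106 (2004), 71--90.

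\bibitem{May} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{McG} C. A. McGibbon, A note on Miller's theorem about maps out of classifying spaces, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3241--3245.

\bibitem{Mi} H. Miller, The Sullivan conjecture on maps from classifying spaces, \emph{Ann. of Math.} 120 (1984), 39--87.

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology Operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

\bibitem{St} S. Stolz, The level of real projective spaces, \emph{Comment. Math. Helv.} 64 (1989), 661--674.

\bibitem{U} J. Ucci, A note on fixed point free involutions and equivariant maps, \emph{Proc. Amer. Math. Soc.} 31 (1972), 297--298.

\end{thebibliography}

\end{document}
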